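\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\la}{\lambda}
\newcommand{\tf}{\tilde f}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ess}{\mathrm{ess}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Domination and compactness]{Domination and compactness of weakly localized operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Continuous frames, weakly localized operators, multipliers, Berezin transform}

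\begin{document}

\begin{abstract}
We give a short proof of the theorem of Batayneh and Mitkovski that characterizes compact weakly localized operators by their Berezin transforms. It rests on one inequality, which dominates such an operator by a positive frame multiplier up to an arbitrarily small error. The proof needs no covering of the indexing space, no precompactness criterion, and no regularity of the weight. It removes the geometric hypotheses from the theorem and also yields norm and essential norm estimates.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Our aim is to give a short proof of the compactness theorem of Batayneh and Mitkovski~\cite[Theorem 5.1]{BM}. That theorem concerns an invariant continuous frame on a locally compact group. It says that, if the Berezin transform is injective, a weakly localized operator is compact precisely when its Berezin transform vanishes at infinity. It is an abstract form of well-known results on Bergman and Fock spaces~\cite{AZ,Eng,IMW,MW,Sua,XZ}. We prove it as Theorem~\ref{berezin}, for general frames and weights, and without the original assumptions that the group is geodesic and has finite asymptotic dimension.

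The idea can be seen on band matrices. Let $T$ be a bounded operator on $\ell^2(\mathbb Z)$ with $\ip{Te_m}{e_n}=0$ for $\abs{m-n}>r$. Each coordinate of $T^*g=\sum_n g_nT^*e_n$ involves at most $2r+1$ terms, so
\[
\norm{T^*g}^2\le(2r+1)\sum_n\norm{T^*e_n}^2\abs{g_n}^2 .
\]
Thus $TT^*$ is dominated by a diagonal operator, and $T$ is compact if the diagonal entries tend to zero. The same inequality holds, with a small error, for every weakly localized operator.

\subsection{The indexing space}
Throughout, $(X,d)$ is a metric space whose closed balls $D(x,r)$ are compact, and $\la$ is a Radon measure on $X$ with
\[
D_r:=\sup_{x\in X}\la(D(x,r))<\infty\qquad\text{for all } r>0.
\]
We fix $e\in X$ and write $y\to\infty$ for $d(y,e)\to\infty$. If $X$ is bounded, limits at infinity are taken to be $0$.

\subsection{Continuous frames}
Let $\HH$ be a separable Hilbert space. A bounded continuous map $x\mapsto f_x$ from $X$ to $\HH$ is a \emph{continuous frame} if there are $c,C>0$ such that the coefficients $\hat h(x):=\ip{h}{f_x}$ satisfy
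\[
c\norm{h}^2\le\|\hat h\|_2^2\le C\norm{h}^2\qquad(h\in\HH).
\]
Here $\norm{\cdot}_2$ is the norm of $L^2(X,\la)$. The frame operator $S$ is given by $\ip{Sh}{g}=\int_X\hat h\,\overline{\hat g}\,d\la$, and the canonical dual frame is $\tf_x=S^{-1}f_x$.\footnote{A square root is printed in the definition of $S$ in \cite{BM}, but the expansion formula used there is the one for the usual dual frame defined here.} The frame is \emph{Parseval} if $c=C=1$. In that case $S=I$ and $\tf_x=f_x$.

\subsection{Weakly localized operators}
The \emph{kernel} of a bounded operator $T$ on $\HH$ is
\[
k_T(x,y):=\langle T\tf_x,f_y\rangle .
\]
Given a measurable weight $p:X\to(0,\infty)$, let $\rho(\epsilon)$ be the infimum of the radii $r>0$ such that, for all $x,y\in X$,
\begin{equation}\label{tails}
\begin{aligned}
\int_{D(x,r)^c}\abs{k_T(x,y)}p(y)\,d\la(y)&\le\epsilon\,p(x),\\
\int_{D(y,r)^c}\abs{k_T(x,y)}p(x)\,d\la(x)&\le\epsilon\,p(y).
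\end{aligned}
\end{equation}

\begin{definition}
A bounded operator $T$ is \emph{weakly localized} if, for some weight $p$, we have $\rho(\epsilon)<\infty$ for every $\epsilon>0$.
\end{definition}

The definition in \cite{BM} also requires global Schur bounds, that is, bounds by multiples of $p$ for the same integrals taken over all of $X$. We do not use them.

The proof in \cite{BM} follows the method of \cite{IMW,MW}. It covers $X$ by bounded sets with controlled overlap and attaches an operator to each set. It then shows that these operators are compact, that their series converges and approximates $T$, and that the tails of the series are small. The shortest substitute for these steps known to us is the argument of Mitkovski and Stockdale~\cite[Section 3]{MS}, written for a wavelet frame; see \cite{MSWW,SW1,SW2} for related criteria. Like the original argument of Axler and Zheng~\cite{AZ}, it needs no covering. It combines a Riesz--Kolmogorov criterion, a weighted Schur estimate outside a large ball, and a splitting of the kernel near and away from the diagonal. It uses the global Schur bounds, uniform decay of the kernel near the diagonal, and an inequality $p(x)\le C_r\,p(y)$ for $d(x,y)\le r$. This inequality holds for the weight in \cite{MS}, but it is not a hypothesis of \cite{BM}.

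We keep the splitting and Schur's classical argument, but we use the weight only away from the diagonal, and we apply the resulting inequality directly to a weakly null sequence. The other ingredients just listed are then unnecessary. Estimating a kernel near the diagonal by the volume of balls is standard; see, e.g., \cite{Geo}. The way we use injectivity, through weak limits of translates, comes from \cite{BM,IMW}.

We prove the inequality in Section~\ref{norms}, turn it into a compactness criterion in Section~\ref{compactness}, and deduce the theorem in Section~\ref{transform}. Section~\ref{limits} is a supplement on norm limits and is not needed for the theorem.

\section{Norm Estimates of Weakly Localized Operators}\label{norms}

We first observe that only Parseval frames need to be considered.

\begin{lm}\label{parseval}
For the equivalent inner product $[h,g]:=\ip{Sh}{g}$, the family $\{\tf_x\}$ is a Parseval frame. Every bounded operator $T$ has the same kernel $k_T$ with respect to this frame as with respect to the original one.
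\end{lm}

\begin{proof}
We have $[h,\tf_x]=\ip{h}{f_x}$. Hence $\int_X|[h,\tf_x]|^2\,d\la(x)=\ip{Sh}{h}=[h,h]$ and $[T\tf_x,\tf_y]=k_T(x,y)$.
\end{proof}

For the rest of this section and in the next one, the frame is Parseval. For a bounded operator $T$ and $r>0$ put
\[
m_r(y):=\bigg(\int_{D(y,r)}\abs{k_T(x,y)}^2\,d\la(x)\bigg)^{1/2}.
\]
Parseval's identity gives $m_r(y)\le\norm{T^*f_y}$, so $m_r$ is bounded.

\begin{prop}\label{domination}
If $T$ is weakly localized, $\epsilon>0$ and $r>\rho(\epsilon)$, then
\begin{equation}\label{dom}
\norm{T^*g}\le\epsilon\norm{g}+\sqrt{D_r}\,\norm{m_r\hat g}_2\qquad(g\in\HH).
\end{equation}
\end{prop}

\begin{proof}
By Parseval's identity,
\begin{equation}\label{rep}
\widehat{T^*g}(x)=\ip{g}{Tf_x}=\int_X\overline{k_T(x,y)}\,\hat g(y)\,d\la(y).
\end{equation}
Thus $|\widehat{T^*g}(x)|\le u(x)+v(x)$, where $u(x)$ and $v(x)$ are the integrals of $\abs{k_T(x,\cdot)\hat g}$ over $D(x,r)$ and over its complement. The Cauchy--Schwarz inequality and the first line of \eqref{tails} give
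\begin{align*}
u(x)^2&\le D_r\int_{D(x,r)}\abs{k_T(x,y)}^2\abs{\hat g(y)}^2\,d\la(y),\\
v(x)^2&\le\epsilon\,p(x)\int_{D(x,r)^c}\abs{k_T(x,y)}\frac{\abs{\hat g(y)}^2}{p(y)}\,d\la(y).
\end{align*}
Integrate in $x$ and change the order of integration. The first inequality becomes $\norm{u}_2^2\le D_r\norm{m_r\hat g}_2^2$. By the second line of \eqref{tails}, the other gives $\norm{v}_2^2\le\epsilon^2\norm{g}^2$. Finally, $\norm{T^*g}\le\norm{u}_2+\norm{v}_2$.
\end{proof}

In particular $TT^*\le2\epsilon^2I+2D_rM$, where $Mg=\int_Xm_r(y)^2\hat g(y)f_y\,d\la(y)$ is the frame multiplier with symbol $m_r^2$. Taking the supremum over unit vectors in \eqref{dom} gives a norm estimate.

\begin{cor}\label{opnorm}
Under the same assumptions, $\norm{T}\le\epsilon+\sqrt{D_r}\,\sup_{y\in X}m_r(y)$.
\end{cor}

\section{Compactness of Weakly Localized Operators}\label{compactness}

The coefficients of a weakly null sequence escape to infinity, so for such a sequence only the behavior of $m_r$ at infinity matters. We write $\norm{T}_{\ess}$ for the distance from $T$ to the compact operators.

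\begin{thm}\label{essential}
If $T$ is weakly localized, $\epsilon>0$ and $r>\rho(\epsilon)$, then
\[
\norm{T}_{\ess}\le\epsilon+\sqrt{D_r}\,\limsup_{y\to\infty}m_r(y).
\]
In particular, $T$ is compact if $m_r$ vanishes at infinity for every $r>0$.
\end{thm}

\begin{proof}
Let $P_n$ be finite rank orthogonal projections converging strongly to $I$. Since $\norm{T^*(I-P_n)}\ge\norm{T}_{\ess}$, there are $g_n\in\ker P_n$ with $\norm{g_n}\le1$ and $\norm{T^*g_n}\ge\norm{T}_{\ess}-1/n$. These vectors tend weakly to $0$, so $\hat g_n\to0$ pointwise and boundedly. Hence $\int_Em_r^2\abs{\hat g_n}^2d\la\to0$ for every ball $E$, while the integral over $E^c$ is at most $\sup_{E^c}m_r^2$. Therefore
\[
\limsup_{n\to\infty}\norm{m_r\hat g_n}_2\le\limsup_{y\to\infty}m_r(y).
\]
Now apply \eqref{dom} to $g_n$ and let $n\to\infty$.
\end{proof}

\begin{rem}
Replace $\epsilon$ by $\epsilon\norm{T}$ in Corollary~\ref{opnorm} and by $\epsilon\norm{T}_{\ess}$ in Theorem~\ref{essential}. For Parseval frames this recovers \cite[Theorems 3.3 and 4.2]{BM}, with the covering constants removed. For a general frame, Lemma~\ref{parseval} gives both of our estimates with the right-hand sides multiplied by $\sqrt{C/c}$.
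\end{rem}

\section{Berezin Transform and Compactness}\label{transform}

Now let $X=G$ be a second countable locally compact group with identity $e$ and left Haar measure $\la$. Let $d$ be a left-invariant metric that induces the topology and has compact closed balls; one exists by \cite{Str}. Then $D_r=\la(D(e,r))<\infty$. The frame is no longer assumed to be Parseval. The \emph{Berezin transform} of a bounded operator $T$ is
\[
B(T)(x):=\langle T\tf_x,f_x\rangle=k_T(x,x).
\]

\begin{thm}\label{berezin}
Let $\{f_x\}_{x\in G}$ be a continuous frame for $\HH$ such that
\begin{equation}\label{inv}
\langle\tf_{zx},f_{zy}\rangle=\langle\tf_x,f_y\rangle\qquad(x,y,z\in G),
\end{equation}
and suppose that $B$ is injective on the bounded operators on $\HH$. Then a weakly localized operator $T$ is compact if and only if $B(T)(x)\to0$ as $x\to\infty$.
\end{thm}

\begin{proof}
Condition \eqref{inv} is a condition on $k_I$. So by Lemma~\ref{parseval} we may assume that the frame is Parseval, since this changes neither the kernels nor the classes of bounded and compact operators. The frame vectors have dense span, and by \eqref{inv} the map $f_x\mapsto f_{yx}$ preserves their inner products. It therefore extends to a unitary operator $U_y$.

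Suppose that $B(T)$ vanishes at infinity. Let $y_n\to\infty$ and put $T_n=U_{y_n}^*TU_{y_n}$. For fixed $x$ we have $d(y_nx,y_n)=d(x,e)$, so $y_nx\to\infty$ and
\[
B(T_n)(x)=B(T)(y_nx)\to0.
\]
Thus every cluster point of $(T_n)$ in the weak operator topology has zero Berezin transform, and is $0$ by injectivity. The ball of radius $\norm{T}$ is compact in this topology, so $T_n\to0$ weakly. By left invariance and bounded convergence,
\[
m_r(y_n)^2=\int_{D(e,r)}\abs{\ip{T_nf_x}{f_e}}^2\,d\la(x)\to0
\]
for every $r>0$. By Theorem~\ref{essential}, $T$ is compact.

Conversely, \eqref{inv} gives $\ip{h}{f_y}=\int_G\hat h(x)\overline{\widehat{f_e}(y^{-1}x)}\,d\la(x)$ for $h\in\HH$. This tends to $0$ as $y\to\infty$, as one sees by approximating $\hat h$ and $\widehat{f_e}$ in $L^2(G)$ by compactly supported functions. So $f_y\to0$ weakly, and for compact $T$ we get $\abs{B(T)(y)}\le\norm{Tf_y}\norm{f_e}\to0$.
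\end{proof}

\section{Norm Limits and an Example}\label{limits}

It is remarked in \cite[Remark 5.2]{BM} that the theorem extends to norm limits of weakly localized operators. We prove this too, and we show that for this extension the covering hypothesis cannot simply be dropped.

\subsection{Norm limits}
The finite asymptotic dimension assumed in \cite{BM} provides an integer $N$ with the following property.
\begin{itemize}
\item[(A)] For each $r>0$ there is a countable Borel partition $\{F_j\}$ of $X$, with uniformly bounded diameters, such that no point lies in more than $N$ of the sets $F_j'=\{x:d(x,F_j)\le r\}$.
\end{itemize}
We use these sets as in \cite{BM,IMW}, but only to control the error of approximation.

\begin{prop}\label{closure}
If $G$ satisfies \textup{(A)}, then Theorem~\ref{berezin} holds for every norm limit $T$ of weakly localized operators.
\end{prop}

\begin{proof}
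We may again assume that the frame is Parseval. Localization entered the proofs of Theorems~\ref{essential} and~\ref{berezin} only through \eqref{dom}. So it is enough to obtain \eqref{dom} with arbitrarily small $\epsilon$ and some radius.

Given $\delta>0$, write $T=A+W$ with $A$ weakly localized and $\norm{W}\le\delta$. Choose $r$ so that $A$ satisfies \eqref{tails} with $\epsilon=\delta$, and take the sets from (A). The set $E=\bigcup_jF_j'\times F_j$ contains $\{d\le r\}$ and lies in $\{d\le R\}$ for some $R$. Substitute
\[
k_T=1_Ek_T+1_{E^c}k_A+k_W-1_Ek_W
\]
into \eqref{rep}. By the estimates for $u$ and $v$ in Proposition~\ref{domination}, the first two terms contribute at most $\sqrt{D_R}\norm{m_R\hat g}_2$ and $\delta\norm{g}$ to the $L^2$ norm. The third contributes $\norm{W^*g}\le\delta\norm{g}$. The kernel $1_Ek_W$ produces the function $\sum_j1_{F_j'}\widehat{W^*g_j}$, where $g_j=\int_{F_j}\hat g(y)f_y\,d\la(y)$. Since $\norm{g_j}\le\|1_{F_j}\hat g\|_2$, its squared norm is at most $N\sum_j\norm{W^*g_j}^2\le N\delta^2\norm{g}^2$. Hence \eqref{dom} holds with radius $R$ and $\epsilon=(2+\sqrt N)\delta$.
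\end{proof}

\subsection{A group on which the extension fails}
Osajda~\cite{Osa} constructed finitely generated groups $\Gamma$ without Yu's property~A. Call an operator $T$ on $\ell^2(\Gamma)$ a \emph{band operator} if its matrix entries $T_{vu}$ vanish whenever $u^{-1}v$ lies outside some finite set. Roe and Willett~\cite{RW} proved that, when property~A fails, some noncompact norm limit of band operators has matrix entries tending to zero at infinity in $\Gamma\times\Gamma$.

Fix such a $\Gamma$, and let $G=\T^\Gamma\rtimes\Gamma$ act on $\ell^2(\Gamma)$ by $\pi(\omega,\gamma)h(u)=\omega(u)h(\gamma^{-1}u)$. The group $G$ is unimodular, and we take for $\la$ the product of normalized Haar measure and counting measure. Choose a strictly positive $\varphi\in\ell^1(\Gamma)$ with $\sum_u\varphi(u)^2=1$ and $\varphi(1)^2>1/2$. By orthogonality of the characters $\omega\mapsto\omega(u)$, the vectors $f_x=\pi(x)\varphi$ form a Parseval frame. It satisfies \eqref{inv}, and
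\begin{equation}\label{example}
k_T\big((\omega,\gamma),(\omega',\gamma')\big)=\sum_{u,v}T_{vu}\,\omega(u)\overline{\omega'(v)}\,\varphi(\gamma^{-1}u)\,\varphi(\gamma'^{-1}v).
\end{equation}

Suppose that $B(T)=0$. The characters $\omega(u)\overline{\omega(v)}$ with $u\ne v$ are distinct and nontrivial. So $T$ is diagonal and $\sum_uT_{uu}\varphi(\gamma^{-1}u)^2=0$ for all $\gamma$. This gives $\varphi(1)^2\norm{T}\le(1-\varphi(1)^2)\norm{T}$, and hence $T=0$. Thus $B$ is injective and Theorem~\ref{berezin} applies to $G$.

For a band operator, \eqref{example} is bounded in modulus by a summable function of $\gamma'^{-1}\gamma$, so band operators are weakly localized with $p=1$. For the noncompact operator $T$ of Roe and Willett,
\[
\abs{B(T)(\omega,\gamma)}\le\sum_{u,v}\abs{T_{\gamma v,\gamma u}}\varphi(u)\varphi(v)\to0\qquad(\gamma\to\infty)
\]
by dominated convergence. So Theorem~\ref{berezin} holds on $G$, while its extension to norm limits fails.

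\end{document}
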